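\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\br}{{\bf r}}
\newcommand{\Sol}{\mathcal{S}_K}
\newcommand{\Proof}{\centerline{\bf Proof:}\nopagebreak\medskip}
\newcommand{\Endproof}{\hfill$\Box$\medskip}

\begin{document}

\title{Complete hypersurfaces with flat centroaffine metric\\
and their asymptotic cones}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
It is proved that a hypersurface $M^n\subset A^{n+1}$ with a complete, flat,
positive definite centroaffine metric and a bounded Chebyshev covector is
asymptotic to a simplicial cone. Such hypersurfaces are entire solutions of
the equations of associativity, and depend on $n(n+1)/2$ functions of one
variable. The theorem holds when the cubic form is continuous, and fails when
it is only measurable. In the latter case the cone is always polyhedral, and
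the cone over any regular polytope occurs. For surfaces, the number of its
edges equals three plus the total order of the branch points of the solution.

\bigskip

Keywords: centroaffine geometry, equations of associativity, convex cones.

\bigskip

Mathematical Subject Classification: 53A15, 53D45, 52A20, 37K25.
\end{abstract}

\section{Introduction}

A locally strongly convex hypersurface $M^n\subset A^{n+1}$ which bends away
from the origin carries a positive definite centroaffine metric, a cubic form,
and the trace of this form, the Chebyshev covector. Its basic global invariant
is the cone which it spans. If the cubic form vanishes, a complete
hypersurface is a hyperboloid and the cone is quadratic. If the Chebyshev
covector vanishes, it is an affine hypersphere, and by the solution of
Calabi's conjecture every open convex cone without lines occurs \cite{CY},
\cite{LSZH}. In this article we ask which cones occur when the metric is flat.

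Ferapontov \cite{Fer} discovered that hypersurfaces with a flat centroaffine
metric correspond to solutions of the equations of associativity (WDVV
equations) \cite{Dubrovin}. For convex surfaces these become
\begin{equation}
f_{xxy}^2+f_{xyy}^2-f_{xxx}f_{xyy}-f_{yyy}f_{xxy}=1.
\label{ass2}
\end{equation}
The simplest members of this class are the canonical hypersurfaces
\begin{equation}
z_0^{\alpha_0}z_1^{\alpha_1}\cdots z_n^{\alpha_n}=1,\qquad \alpha_a>0.
\label{can}
\end{equation}
The classification results known to us impose a further differential
equation. A flat hypersurface of the above type is canonical if it is an
affine hypersphere \cite{VLS}, if its cubic form is parallel \cite{LW}, or if
it is a complete extremal surface \cite{LiuW}; see also \cite{LLS}. For
$n\geq 3$ there are complete flat extremal hypersurfaces which are not
canonical \cite{XSX}. Without a further equation the system is hyperbolic, and
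its entire solutions depend on arbitrary functions.

Our main result is that these functions have no influence on the cone:

\medskip

\noindent{\it If the centroaffine metric of $M^n$ is positive definite, flat
and complete, and the Chebyshev covector is bounded, then $M^n$ is embedded
and asymptotic to a simplicial cone.}

\medskip

Although the conclusion concerns infinity, it depends on local regularity. The
equations make sense for bounded measurable cubic forms (sect. 2), and every
such weak solution has an asymptotic cone (sect. 3). In sect. 6 we prove that
this cone is polyhedral, and construct weak solutions whose cones are spanned
by all regular polytopes and by 3-polytopes of all combinatorial types. For
equation (\ref{ass2}) the cone has
$$
3+\sum_x d(x)
$$
edges, where $d(x)$ is the order of the branch point $x$ (sect. 7). This
formula rests on the description of affine spheres over polygons by Dumas and
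Wolf \cite{DW}. Branch points of a similar kind are known for $C^{1,1}$
surfaces of negative curvature in Euclidean space \cite{SV}, \cite{DKM}.

The main theorem is proved in sect. 4 and 5. We first show that a convex cone
which looks almost simplicial from each of its points is simplicial. Next, the
spectral parameter $\lambda$ of \cite{Fer} acts on solutions by dilations, so
that for large $\lambda$ the cone of a smooth solution looks almost simplicial
from any given point. We show that a failure of this property persists as
$\lambda\to\infty$ and travels only a finite distance. The normalization of a
cone at an interior point goes back to Benz\'ecri \cite{Benzecri}, and the
selection of points in sect. 5 is the usual one of blow-up analysis.

Smooth examples with full functional freedom are given in sect. 8. Two
questions remain open: we do not know whether the bound on the Chebyshev
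covector can be dropped, nor exactly which polyhedral cones come from weak
solutions.

\section{Flat hypersurfaces and weak solutions of the associativity equations}

Throughout, $n\geq 2$. Let the centroaffine metric be positive definite, flat
and complete. The universal cover of $M^n$ is then the Euclidean space $\R^n$
with coordinates $x^1,\dots,x^n$. According to \cite{Fer}, the cubic form is
$C=d^3f$, the Chebyshev covector is $T=\frac1n d(\triangle f)$, and the
position vector satisfies the linear system
\begin{equation}
\br_{ij}=\lambda f_{ijk}\,\br_k+\lambda^2\delta_{ij}\,\br
\label{Lax}
\end{equation}
with $\lambda=1$. Other values $\lambda\neq0$ give the associated
hypersurfaces $M^n_\lambda$. The compatibility conditions are the equations of
associativity
\begin{equation}
f_{ijp}f_{pks}-f_{ikp}f_{pjs}=\delta_{ik}\delta_{js}-\delta_{ij}\delta_{ks}.
\label{ass}
\end{equation}
Their contraction gives $|C|^2=n^2|T|^2+n(n-1)$. Thus, $T$ is bounded if and
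only if the third derivatives of $f$ are bounded.

Let $e_0,\dots,e_n$ be an orthonormal basis of $\R^{n+1}$. We identify $\R^n$
with $e_0^\perp$ and introduce the symmetric matrices
\begin{equation}
P=\left(\begin{array}{cc}0&x^t\\ x&(f_{jk})\end{array}\right),\qquad
A_i=\partial_iP,\qquad A_X=X^iA_i .
\label{P}
\end{equation}
Equations (\ref{ass}) say that $[A_i,A_j]=0$. By a {\it weak solution} we mean
a function $f\in C^2(\R^n)$ such that $P$ is Lipschitz and (\ref{ass}) holds
almost everywhere.

Any Lipschitz map $P$ into symmetric matrices such that $Pe_0=x$ and
$[\partial_iP,\partial_jP]=0$ comes from a weak solution. Indeed, $A_Xe_0=X$,
so that $\partial_iP_{jk}=e_0^tA_jA_iA_ke_0$ is totally symmetric, and $P$ has
the form (\ref{P}).

Let $\Sol$ be the set of weak solutions with zero 2-jet at the origin and with
$\|A_X\|\leq K|X|$ in the operator norm. We give it the topology of $C^2$
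convergence on compact sets. {\it The space $\Sol$ is compact.} This follows
from the Arzel\`a--Ascoli theorem and the identity
$$
[A_i,A_j]=\partial_i(PA_j)-\partial_j(PA_i),
$$
whose right hand side passes to the limit in distributions when $P$ converges
locally uniformly and $A_i$ converge weakly.

For $\lambda=1$, system (\ref{Lax}) can be written in terms of the matrix
$\Psi=(\br,\br_1,\dots,\br_n)$ as
\begin{equation}
\partial_i\Psi=\Psi A_i,\qquad \Psi(0)=I .
\label{Psi}
\end{equation}
The solvability of such systems with bounded coefficients is known
\cite{Mardare}; we include the argument.

\begin{lemma}
For $f\in\Sol$, system (\ref{Psi}) has a unique locally Lipschitz solution. It
is invertible, depends continuously on $f$, and satisfies
\begin{equation}
\|\Psi(y)^{-1}\Psi(x)-I\|\leq e^{K|x-y|}-1.
\label{Gron}
\end{equation}
\end{lemma}

\Proof

Mollify $P$, and let $\tilde A_i$ be the derivatives of the result. The
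curvature $F=([\tilde A_i,\tilde A_j])$ is uniformly bounded and tends to zero
almost everywhere with the radius of mollification. Define $\tilde\Psi$ by
integrating the mollified system along rays from the origin. On any ball,
$$
\|\partial_i\tilde\Psi-\tilde\Psi\tilde A_i\|(x)\leq
{\rm const}\int_0^1\|F(tx)\|\,dt ,
$$
which is bounded and tends to zero for almost all $x$. Hence a subsequence of
$\tilde\Psi$ converges to a solution. We have
$\det\Psi=\exp({\rm tr}\,P)\neq0$. For two solutions, $\Psi'\Psi^{-1}$ has
zero derivatives, which gives uniqueness. Estimate (\ref{Gron}) is Gronwall's
inequality. If $f_k\to f$, then the matrices $\Psi_k$ are locally uniformly
Lipschitz and each of their limits solves (\ref{Psi}). Therefore
$\Psi_k\to\Psi$ locally uniformly.
\Endproof

Translations and dilations act on $\Sol$. For $x\in\R^n$ and $\lambda>0$, let
$f^{x,\lambda}(y)$ be the function $\lambda^3f(x+y/\lambda)$ with its 2-jet at
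$y=0$ removed. Its matrices are $A_i(x+y/\lambda)$. The solution
$f^{x,\lambda}$ depends continuously on $(f,x,\lambda)$, and
\begin{equation}
(f^{x,\lambda})^{y,\mu}=f^{x+y/\lambda,\,\lambda\mu}.
\label{group}
\end{equation}
The solution of (\ref{Psi}) for $f^{x,1}$ is $\Psi(x)^{-1}\Psi(x+y)$, while
$f^{0,\lambda}$ defines the hypersurface $M^n_\lambda$.

\section{The asymptotic cone}

For $f\in\Sol$, consider the position vector $\br=\Psi e_0$ and the conormal
$\nu=e_0^t\Psi^{-1}$. Both have locally Lipschitz derivatives,
$\br_i=\Psi e_i$ and $\nu_i=-e_i^t\Psi^{-1}$. Put
$$
G(x,y)=\nu(y)\,\br(x),\qquad G(y,y)=1 .
$$
For smooth hypersurfaces, the convexity of the cone under a completeness
assumption is known, see \cite{Loftin}. We need a version for weak solutions
with uniform constants.

\begin{lemma}
One has $G(x,y)>1$ for $x\neq y$. There are $\rho,\varepsilon>0$, depending
only on $K$, such that
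\begin{equation}
G(x,y)\geq e^{\varepsilon(|x-y|-\rho)}.
\label{G}
\end{equation}
\end{lemma}

\Proof

Fix $y$ and set $\varphi=G(\cdot,y)$. The row $\psi=\nu(y)\Psi$ equals
$(\varphi,\nabla\varphi)$. Moreover, $\psi(y)=e_0^t$, and
$\partial_X^2\varphi=\psi A_XX$ almost everywhere. Choose $\rho<1$ and
$\varepsilon=\rho/8$ so that
$$
\varepsilon+2(e^{K\rho}-1)\leq \frac1{2K}.
$$
Call a point $x$ {\it almost critical} if $\varphi(x)>0$ and
$|\nabla\varphi(x)|\leq\varepsilon\varphi(x)$. For such $x$, estimate
(\ref{Gron}) gives $|\psi/\varphi(x)-e_0^t|\leq 1/(2K)$ in the closed ball
$B(x,\rho)$. Since $e_0^tA_XX=|X|^2$, the Hessian of $\varphi$ is at least
$\varphi(x)/2$ in this ball, and on its boundary
$$
\varphi\geq\varphi(x)(1-\varepsilon\rho+\rho^2/4)>\varphi(x).
$$
Therefore $B(x,\rho)$ contains exactly one critical point of $\varphi$, and
the trajectory of $-\nabla\varphi$ starting at $x$ converges to it.

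Let $U$ be the set of points whose trajectories converge to $y$. As $y$ is a
critical point near which $\varphi$ is strongly convex, $U$ is an open
neighbourhood of $y$, and $\varphi>1$ on $U\setminus\{y\}$. Any almost
critical point of $U$ lies in $B(y,\rho)$. Along a trajectory in $U$, the
function $\ln\varphi$ thus decreases at a rate of at least $\varepsilon$ per
unit length until this ball is reached. This proves (\ref{G}) for $x\in U$.

It remains to see that $U$ is closed. Let $x_k\to x$ with $x_k\in U$. By
(\ref{G}), the trajectories of $x_k$ lie in a fixed compact subset of
$\{\varphi\geq1\}$, hence so does the trajectory of $x$. The latter therefore
contains a point $z$ with $|\nabla\varphi(z)|<\varepsilon\varphi(z)$. The
corresponding points $z_k\in U$ are almost critical for large $k$, so that
$|z-y|\leq\rho$. The unique critical point in $B(z,\rho)$ is then $y$, and
$x\in U$. Hence $U=\R^n$.
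\Endproof

An open convex cone $\Omega$ will be called {\it proper} if its closure
contains no line. We write $\Omega^*$ for the closed cone of linear forms
which are nonnegative on $\Omega$. The notation $\Omega_k\to\Omega$ means
Hausdorff convergence of the closures inside the unit ball. Recall that in
this case $\Omega_k^*\to\Omega^*$, and each compact subset of $\Omega$ lies in
$\Omega_k$ for large $k$. A hypersurface is {\it asymptotic} to $\Omega$ if it
is properly embedded in $A^{n+1}$, lies in $\Omega$ and meets each ray of
$\Omega$ once.

\begin{lemma}
For $f\in\Sol$, the set $\Omega(f)=\{t\,\br(x):\ t>0,\ x\in\R^n\}$ is a proper
cone, and $\br$ is an embedding whose image is asymptotic to it. The cone
$\Omega(f)$ depends continuously on $f$.
\end{lemma}

\Proof

The set $\Omega(f)$ is open because $\Psi$ is invertible. By Lemma 2 it lies
in the closed convex cone
$$
Q=\{v:\ \nu(y)v\geq0 \ \mbox{ for all } y\}.
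$$
This cone contains no line, since $\nu v\equiv0$ implies $\Psi^{-1}v=0$. If
$v$ is interior to $Q$, then $v-c\,\br(0)\in Q$ for some $c>0$, so that
$\nu(y)v\geq c\,G(0,y)$. By (\ref{G}), the function $\nu(y)v$ attains a
positive minimum $t$. At the point of minimum $\Psi(y)^{-1}v=te_0$, that is,
$v=t\,\br(y)$. Thus $\Omega(f)$ is the interior of $Q$.

If $\br(x)=t\,\br(y)$, then $G(x,y)G(y,x)=1$, whence $x=y$. The map $\br$ is
proper because $\nu(0)\br(x)\to\infty$ as $|x|\to\infty$. Finally, let
$f_k\to f$. By Lemma 1, each point $t\,\br(x)$ is a limit of points of
$\Omega(f_k)$, while every accumulation point of these cones satisfies the
inequalities defining $Q$.
\Endproof

{\bf Example.} If $f$ is a cubic polynomial, the matrices $A_X$ are constant
and have a common orthonormal eigenbasis, $A_X\pi_a=\xi_a(X)\pi_a$,
$a=0,\dots,n$. Writing $e_0=\sum h_a\pi_a$ we obtain
$$
\br=\sum_a h_ae^{\xi_a(x)}\pi_a .
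$$
The vectors $e_0$ and $A_ie_0=e_i$ form a basis. Therefore all $h_a\neq0$, and
the functions $\ln t+\xi_a(x)$ are linear coordinates on the space of pairs
$(\ln t,x)$. Hence $\Omega(f)$ is the simplicial cone spanned by the vectors
$h_a\pi_a$. The hypersurface is (\ref{can}) with $\alpha_a=h_a^2$.

\section{Rigidity of simplicial cones}

Let $\Omega\subset\R^{n+1}$ be a proper cone and $v\in\Omega$. A {\it frame at
$v$} consists of vectors $p_0,\dots,p_n\in\overline\Omega$ and linear forms
$\ell_0,\dots,\ell_n\in\Omega^*$ such that
$$
\ell_a(v)=\ell_a(p_a)=1,\qquad a=0,\dots,n.
$$
Its {\it defect} is $\max_{a\neq b}\ell_a(p_b)$. Let $\delta(\Omega,v)$ be the
smaller of $1/(4n)$ and the infimum of the defects of frames at $v$. This
number is invariant under $GL(n+1)$ and depends only on the ray of $v$.

\begin{lemma}
Let $\Omega_k\to\Omega$ be proper cones and $v_k\to v\in\Omega$. Any sequence
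of frames at $v_k$ with defects at most $1/(4n)$ has a subsequence converging
to a frame at $v$, and $\delta(\Omega_k,v_k)\to\delta(\Omega,v)$. Moreover,
$\delta(\Omega,v)=0$ if and only if $\Omega$ is simplicial. In that case the
frame at $v$ with zero defect is unique up to numbering.
\end{lemma}

\Proof

The forms $\ell_a$ are bounded, since they are nonnegative on a fixed ball
about $v$ and equal $1$ at $v_k$. The matrix $\ell_a(p_b)$ has unit diagonal,
and the other entries of each row sum to at most $1/4$. Hence the vectors
$p_a$ form a basis, and $v_k=\sum c_ap_a$ with $|c_a-1|\leq1/3$. Both $p_a$
and $v_k-\frac23p_a$ thus lie in $\overline\Omega_k$. As $\overline\Omega$
contains no line, the vectors $p_a$ are bounded. This proves the first
statement and the lower semicontinuity of $\delta$. It also shows that the
infimum is attained whenever $\delta<1/(4n)$. Upper semicontinuity follows by
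approximating a frame at $v$ and restoring the normalization.

A frame with zero defect consists of two dual bases. The cone
$\overline\Omega$ contains the cone spanned by the vectors $p_a$ and is
contained in $\{\ell_a\geq0\}$, so the three cones coincide. Conversely, for a
simplicial cone the vectors of such a frame are the components of $v$ along
the edges.
\Endproof

\begin{theorem}
There is a constant $\delta_0=\delta_0(n)>0$ such that any proper cone with
$\delta(\Omega,v)\leq\delta_0$ for all $v\in\Omega$ is simplicial.
\end{theorem}

\Proof

Otherwise there are cones $\Omega_k$ for which the numbers
$\eta_k=\sup_v\delta(\Omega_k,v)$ are positive and tend to zero. For large
$k$, each point of $\Omega_k$ has a frame with defect at most $\eta_k$. Choose
a point $v$ with $\delta(\Omega_k,v)\geq\eta_k/2$, and take the forms of such
a frame at $v$ as coordinates $z_0,\dots,z_n$, with dual basis
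$E_0,\dots,E_n$. Then $v=\sum E_a$, and $\Omega_k$ converges to the positive
orthant. We will build a better frame at $v$, taking its vectors from points
near the edges and its forms from points near the facets.

Put $\tau=1/(30n)$ and choose frames with defect at most $\eta_k$ at the
points
$$
w_b=E_b+\tau\sum_{c\neq b}E_c,\qquad v_a=\tau E_a+\sum_{c\neq a}E_c .
$$
By Lemma 4, after renumbering and passing to a subsequence, these frames
converge to the frames of the orthant with zero defect. Let $\tilde p_b$ be
the $b$-th vector of the frame at $w_b$, and let $\tilde\ell_a$ be $\tau$
times the $a$-th form of the frame at $v_a$. Then $\tilde p_b\to E_b$ and
$\tilde\ell_a\to z_a$. We claim that, for $a\neq b$ and large $k$,
\begin{equation}
\tilde\ell_a(\tilde p_b)\leq 10n\tau\eta_k .
\label{gain}
\end{equation}

Fix $a\neq b$. Denote the frame at $w_b$ by $(p_c,\ell_c)$ and the frame at
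$v_a$ by $(q_c,m_c)$, so that $\tilde p_b=p_b$ and $\tilde\ell_a=\tau m_a$.
The vector
$$
q=q_b+\tau\sum_{c\neq a,b}q_c+4n\eta_k\,q_a
$$
satisfies $m_a(q)\leq5n\eta_k$. Expand it as $q=\sum s_cp_c$. Since
$$
q\to E_b+\tau\sum_{c\neq a,b}E_c,\qquad p_b\to E_b,\qquad
p_c\to\tau E_c\quad(c\neq b),
$$
we have $s_c\to1$ for all $c\neq a$. The form $\ell_a$ is nonnegative on all
$q_c$, and $\ell_a(q_a)\to1$ because $\ell_a\to z_a/\tau$ and
$q_a\to\tau E_a$. For large $k$, therefore,
$$
s_a=\ell_a(q)-\sum_{c\neq a}s_c\,\ell_a(p_c)\geq
4n\eta_k\,\ell_a(q_a)-2n\eta_k\geq0 .
$$
Thus all $s_c\geq0$ and $s_b\geq1/2$. It follows that
$m_a(p_b)\leq2m_a(q)\leq10n\eta_k$, which is (\ref{gain}).

After multiplication by factors tending to $1$, the vectors $\tilde p_a$ and
the forms $\tilde\ell_a$ become a frame at $v$. Hence
$\delta(\Omega_k,v)\leq11n\tau\eta_k<\eta_k/2$ for large $k$, contrary to the
choice of $v$.
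\Endproof

\section{The spectral parameter and the main theorem}

For $f\in\Sol$ let us set
$$
\delta_f(x,\lambda)=\delta\big(\Omega(f^{x,\lambda}),e_0\big).
$$
By Lemmas 3 and 4, this function is continuous in $(f,x,\lambda)$. The
transformation rules of sect. 2 give
\begin{equation}
\delta_f(x,1)=\delta\big(\Omega(f),\br(x)\big),\qquad
\delta_{f^{x,\lambda}}(y,\mu)=\delta_f(x+y/\lambda,\ \lambda\mu).
\label{cov}
\end{equation}
Since $\br(x)$ meets all rays of $\Omega(f)$, Theorem 1 takes the form
\begin{equation}
\delta_f(x,\lambda)\leq\delta_0\ \mbox{ for all } x
\quad\Longrightarrow\quad
\delta_f(x,\lambda)=0\ \mbox{ for all } x.
\label{gap}
\end{equation}

The limits of $f^{x,\lambda}$ along sequences $\lambda\to\infty$ will be
called the {\it tangent solutions} at $x$. We say that $x$ is a {\it branch
point} if one of them has a non-simplicial cone. If the third derivatives of
$f$ are continuous at $x$, the only tangent solution is a cubic polynomial. By
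the Example of sect. 3, such a point is not a branch point.

\begin{theorem}
For a weak solution $f$ the following conditions are equivalent:

(a) the cone $\Omega(f)$ is simplicial;

(b) the cones $\Omega(f^{0,\lambda})$ are simplicial for all $\lambda>0$;

(c) $f$ has no branch points.
\end{theorem}

\Proof

(a) $\Rightarrow$ (b). As $\Sol$ is compact, $\delta_g(0,\mu)$ tends to
$\delta_g(0,1)$ uniformly in $g\in\Sol$ as $\mu\to1$. Taking
$g=f^{x,\lambda}$, we find a neighbourhood of $\mu=1$ in which
$|\delta_f(x,\lambda\mu)-\delta_f(x,\lambda)|\leq\delta_0$ for all $x$ and
$\lambda$. By (\ref{gap}), the identity $\delta_f(\cdot,\lambda)=0$ spreads
from $\lambda=1$ to all $\lambda>0$.

(b) $\Rightarrow$ (c). Here $\delta_f=0$ identically, so $\delta_g(0,1)=0$ for
every tangent solution $g$.

(c) $\Rightarrow$ (a). Suppose that $\Omega(f)$ is not simplicial. By
(\ref{gap}), the set
$$
Z=\{(x,\lambda):\ \delta_f(x,\lambda)\geq\delta_0\}
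$$
contains a point $(x_0,1)$. We claim that there is an integer $k$ such that
every $(x,\lambda)\in Z$ has a successor $(x',\lambda')\in Z$ with
\begin{equation}
\lambda'=(1+1/k)\lambda,\qquad |x'-x|\leq k/\lambda .
\label{step}
\end{equation}
If not, choose for each $k$ a point $(x,\lambda)\in Z$ without a successor,
and put $g_k=f^{x,\lambda}$. By (\ref{cov}),
$$
\delta_{g_k}(0,1)\geq\delta_0,\qquad
\delta_{g_k}(y,1+1/k)<\delta_0\quad\mbox{for } |y|\leq k .
$$
A limit $g\in\Sol$ of these solutions satisfies $\delta_g(0,1)\geq\delta_0$
and $\delta_g(y,1)\leq\delta_0$ for all $y$. This contradicts (\ref{gap}) and
proves the claim.

Iterating (\ref{step}) from $(x_0,1)$ we obtain points
$(x_j,\lambda_j)\in Z$ with $\lambda_j=(1+1/k)^j$. The steps are bounded by a
geometric progression, so $x_j$ converges to a point $x$, and
$\lambda_j|x_j-x|\leq k(k+1)$. Along a subsequence, $\lambda_j(x_j-x)\to y$
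and $f^{x,\lambda_j}\to g$. By (\ref{cov}), $\delta_g(y,1)\geq\delta_0$. Thus
$\Omega(g)$ is not simplicial, and $x$ is a branch point.
\Endproof

\begin{theorem}
Let $M^n\subset A^{n+1}$ be a smooth connected immersed hypersurface whose
centroaffine metric is positive definite, flat and complete, and whose
Chebyshev covector has bounded length. Then $M^n$ is an embedded copy of
$\R^n$, asymptotic to a simplicial cone. The same holds for $M^n_\lambda$ for
every real $\lambda\neq0$.
\end{theorem}

\Proof

The universal cover of $M^n$ is given, up to a linear transformation, by a
smooth $f\in\Sol$. By Lemma 3 it is embedded, so the covering is trivial.
There are no branch points, and Theorem 2 applies. The hypersurface
$M^n_\lambda$ is given by the potential $\lambda^3f(x/\lambda)$, which
satisfies the same assumptions.
\Endproof

Only the continuity of the third derivatives of $f$ has been used. In terms of
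the linear problem, Theorem 3 says that for each real $\lambda\neq0$ system
(\ref{Lax}) has $n+1$ positive scalar solutions of which every positive
solution is a combination with nonnegative coefficients. They are unique up to
order and constant factors.

\medskip

{\bf Remark.} In Theorem 3, flatness can be replaced by constant curvature
$\kappa>-1$. We argue as Moore \cite{Moore} does for submanifolds of space
forms. Let $h_X$ be the difference tensor. By the Gauss equation, the
endomorphisms
$$
A_X=\left(\begin{array}{cc}0&\sqrt{1+\kappa}\,X^t\\
\sqrt{1+\kappa}\,X&h_X\end{array}\right)
$$
of $\R\oplus TM^n$ commute, and are bounded when $T$ is. As in sect. 3, their
eigenvalues $\xi_0,\dots,\xi_n$ are affinely independent 1-forms. These forms
are closed by the Codazzi equation. The squared norm of the traceless part of
$A_X$ is a quadratic form with constant coefficients in the differences
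$\xi_a-\xi_0$, hence a flat metric. It lies between two constant multiples of
the centroaffine metric. The universal cover of $M^n$ is therefore
bi-Lipschitz to $\R^n$, and $\kappa=0$.

\section{Weak solutions and polyhedral cones}

\begin{theorem}
The cone of any $f\in\Sol$ is polyhedral. It has at most $(1+K/\varepsilon)^n$
edges, where $\varepsilon$ is the constant of Lemma 2.
\end{theorem}

\Proof

We compare the centroaffine metric with the Hilbert metric, and then use a
packing argument of the kind given by Colbois and Verovic \cite{CV}. For
$v,w\in\Omega=\Omega(f)$ put
$$
m(v,w)=\inf\{s:\ sw-v\in\overline\Omega\}
=\sup_{0\neq\ell\in\Omega^*}\frac{\ell(v)}{\ell(w)},\qquad
H(v,w)=\ln\big(m(v,w)\,m(w,v)\big).
$$
The function $H$ depends only on the rays of $v$ and $w$. By Lemma 3 and the
compactness of $\Sol$, the cones of all solutions in $\Sol$ contain a fixed
ball about $e_0$. Applying this to $f^{y,1}$ and using (\ref{Gron}), we get
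$m(\br(x),\br(y))\leq{\rm const}\cdot e^{K|x-y|}$. On the other hand,
$m(\br(x),\br(y))\geq G(x,y)$. Hence
\begin{equation}
2\varepsilon|x-y|-O(1)\leq H(\br(x),\br(y))\leq2K|x-y|+O(1).
\label{Hilb}
\end{equation}

Let $p_1,\dots,p_N$ span distinct exposed rays of $\overline\Omega$. For large
$t$, let $x_j$ be the point for which $\br(x_j)$ is proportional to
$v_j=p_j+e^{-t}e_0$. Then $H(e_0,v_j)\leq t+O(1)$. For $i\neq j$ there is a
form in $\Omega^*$ which vanishes at $p_j$ but not at $p_i$, so that
$H(v_i,v_j)\geq2t-O(1)$. By (\ref{Hilb}),
$$
|x_j|\leq\frac{t}{2\varepsilon}+O(1),\qquad |x_i-x_j|\geq\frac tK-O(1).
$$
Comparing volumes of balls as $t\to\infty$ we obtain
$N\leq(1+K/\varepsilon)^n$. By Straszewicz's theorem, the exposed rays are
dense among the extreme rays, so there are no other edges.
\Endproof

The Hilbert metrics of all polytopes are bi-Lipschitz to the Euclidean one
\cite{Bernig}, \cite{Vernicos}, so (\ref{Hilb}) cannot single out the simplex.
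Other polytopes do occur. For a face $F$ of a closed polyhedral cone $Q$, let
$\Pi_F$ be the orthogonal projector onto the linear span of $F$, and put
$c_F=\Pi_Fe_0$. Assume that $Q$ has interior points and contains no line. We
call it {\it well-centred} if $c_F$ lies in the relative interior of $F$ for
each nonzero face $F$, including $Q$ itself.

\begin{theorem}
The interior of any well-centred cone is the cone of a piecewise cubic weak
solution.
\end{theorem}

\Proof

To each flag of faces $F_1\subset\dots\subset F_n$, $\dim F_k=k$, there
corresponds the simplicial cone spanned by $c_{F_1},\dots,c_{F_n}$ and $e_0$.
These cones form a barycentric subdivision of $Q$. Since $e_0$ is interior to
$Q$, their projections along $e_0$ form a complete simplicial fan in $\R^n$,
with rays spanned by $b_F=c_F-|c_F|^2e_0$. For
$$
x=\sum_{k=1}^ns_k\,b_{F_k},\quad s_k\geq0,\qquad\mbox{put}\qquad
P(x)=\sum_{k=1}^ns_k\big(\Pi_{F_k}-|c_{F_k}|^2I\big).
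$$
This is a continuous piecewise linear map into symmetric matrices, and
$Pe_0=x$. The projectors of a flag commute, hence so do the derivatives of
$P$. By sect. 2, $P$ defines a weak solution.

On each cone of the fan, $P$ commutes with its derivatives. Therefore
$\Psi=e^P$, and $\br(x)$ is a positive multiple of
$$
\exp\Big(\sum s_k\Pi_{F_k}\Big)e_0=e_0+\sum t_k\,c_{F_k},\qquad
t_k=e^{s_k+\dots+s_n}-e^{s_{k+1}+\dots+s_n}.
$$
The map $s\mapsto t$ is a bijection of the closed positive orthant. Thus the
rays of $\br$ fill the interior of $Q$.
\Endproof

{\bf Examples.} The cone over a polytope in the hyperplane $e_0+\R^n$ is
well-centred if the foot of the perpendicular from $e_0$ to the affine hull of
each face lies in the relative interior of that face. This holds for every
regular polytope with centre $e_0$. It also holds for a 3-polytope which
contains $e_0$ in its interior and whose edges touch a sphere about $e_0$. By
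the Koebe--Andreev--Thurston theorem, every combinatorial type of 3-polytope
has such a realization \cite[Theorem 4.13]{Ziegler}.

\medskip

{\bf Remark.} By Theorem 2 and the continuity of $\delta$, limits of smooth
solutions in $\Sol$ have simplicial cones. Hence, for non-simplicial $Q$, the
solutions of Theorem 5 cannot be approximated by smooth entire solutions with
uniformly bounded third derivatives.

\section{Branch points of surfaces}

For $n=2$, Theorem 2 can be made quantitative. We use two known facts about
the complete affine sphere asymptotic to a proper cone in $\R^3$. It depends
continuously on the cone, with all derivatives, on compact sets \cite{BH}. If
the cone is polyhedral with $N$ edges, the sphere is conformally a plane, and
its Pick differential is a polynomial cubic differential of degree $N-3$
\cite{DW}.

\begin{theorem}
A weak solution of (\ref{ass2}) has finitely many branch points. The cones of
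all tangent solutions at a point $x$ have the same number of edges, say
$3+d(x)$. For every $\lambda>0$, the cone of $M^2_\lambda$ has $3+\sum_xd(x)$
edges.
\end{theorem}

\Proof

Let $D(f)$ be the divisor in $\R^2$ formed by the points $x$ for which the ray
of $\br(x)$ passes through a zero of the Pick differential of $\Omega(f)$,
counted with multiplicity. By Theorem 4, the cone has $3+\deg D(f)$ edges, and
this degree is bounded on $\Sol$. The zeros are isolated and have positive
indices. Hence, if $f_k\to g$, then $D(f_k)$ converges to $D(g)$ with
multiplicities, apart from points which escape to infinity. Put
$D_\lambda(f)=\lambda^{-1}D(f^{0,\lambda})$, where $\lambda^{-1}$ acts on the
positions of the points. By (\ref{group}),
\begin{equation}
D(f^{x,\lambda})=\lambda\big(D_\lambda(f)-x\big).
\label{div}
\end{equation}

There is $\mu_0>1$ such that, for all $f\in\Sol$ and $1\leq\mu\leq\mu_0$, the
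points of $D_1(f)$ and $D_\mu(f)$ can be paired at distances at most $1$.
Indeed, suppose this fails for some $f_k$ and $\mu_k\to1$. Along a
subsequence, the points of the two divisors split into finitely many clusters
of bounded diameter whose mutual distances tend to infinity. Take a point
$x_k$ in one cluster. We may assume that $f_k^{x_k,1}$ converges to some $g$,
and then $f_k^{x_k,\mu_k}\to g$ as well. By (\ref{div}), the parts of both
divisors in this cluster converge to $D(g)$ after translation by $-x_k$. They
can thus be paired for large $k$, a contradiction.

Applying this to $f^{0,\lambda}$, we see that $D_\lambda(f)$ and
$D_{\lambda\mu}(f)$ can be paired at distances at most $1/\lambda$. Therefore
the degree of $D_\lambda(f)$ is constant. As $\lambda\to\infty$ this divisor
converges to a divisor $D_\infty$, at the rate $O(1/\lambda)$. Let $d(x)$ be
the multiplicity of $x$ in $D_\infty$. By (\ref{div}), exactly $d(x)$ points
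of $D(f^{x,\lambda})$ stay bounded as $\lambda\to\infty$, while the others
escape. The cone of each tangent solution at $x$ thus has $3+d(x)$ edges, and
the branch points are the points of $D_\infty$.
\Endproof

\section{Examples}

The hypersurfaces of Theorem 3 exist with the same functional freedom as local
solutions. To see this, we apply Zakharov's dressing method \cite{Zakharov} to
the Darboux--Egoroff form of the associativity equations \cite{Dubrovin}.

Take smooth compactly supported functions $F_{ab}(s)=F_{ba}(-s)$,
$a,b=0,\dots,n$, with $F_{aa}=0$ and with small
$\sigma=\sum\|F_{ab}\|_{L^1}$. This amounts to $n(n+1)/2$ functions of one
variable. Let $E_a$ be an orthonormal basis such that
$\sum E_a=\sqrt{n+1}\,e_0$. For $u\in\R^{n+1}$, the equations
$$
\begin{array}{c}
\displaystyle
\chi_a(s)=E_a+\sum_b\int_{-\infty}^{u^b}F_{ab}(s-s')\,\chi_b(s')\,ds',\\
\ \\
\displaystyle
R_{ac}(s,t)=F_{ac}(s-t)+
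\sum_b\int_{-\infty}^{u^b}F_{ab}(s-s')\,R_{bc}(s',t)\,ds'
\end{array}
$$
have unique bounded solutions, given by Neumann series. They are smooth in all
variables and satisfy
$$
R_{ac}(s,t)=R_{ca}(t,s),\qquad
\frac{\partial\chi_a(s)}{\partial u^c}=R_{ac}(s,u^c)\,\chi_c(u^c).
$$
Put $\pi_a=\chi_a(u^a)$ and $\beta_{ac}=R_{ac}(u^a,u^c)=\beta_{ca}$. The
equations are invariant under a simultaneous shift of all variables, so that
$$
\partial_c\pi_a=\beta_{ac}\pi_c\quad(c\neq a),\qquad
\sum_c\partial_c\pi_a=0 .
$$
It follows that the matrix $S=\sum\pi_a\pi_a^t$ is constant, and that the form
$\sum\pi_a\pi_a^t\,du^a$ is closed. Replacing $\pi_a$ by $S^{-1/2}\pi_a$ we
obtain an orthonormal frame with $\pi_a=E_a+O(\sigma)$, uniformly in $u$.
Define $P$ by
$$
dP=\sum_a\pi_a\pi_a^t\,du^a,\qquad P(0)=0 .
$$
The Jacobian matrix of the map $u\mapsto Pe_0$ is uniformly close to a
constant invertible matrix, so this map is a bi-Lipschitz diffeomorphism of
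$\R^{n+1}$. Restrict $P$ to the preimage of $e_0^\perp$ and regard it as a
function of $x=Pe_0$. Its derivatives are bounded and commute. By sect. 2, it
defines a smooth hypersurface satisfying the assumptions of Theorem 3. To the
first order in $F$, its rotation coefficients are
$\beta_{ab}=F_{ab}(u^a-u^b)$, whereas for the canonical hypersurfaces
(\ref{can}) they vanish.

\end{document}
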